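\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremx}{Theorem}
\newtheorem*{q}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\d}{\mathrm d}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}

\begin{document}
\title[The $h$-principle for symplectic foliations]{An elementary proof of the
$h$-principle for symplectic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fernandes and Frejlich proved that a regular bivector on an open manifold is
homotopic to a regular Poisson structure exactly when its image is homotopic to
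a foliation. We give a short proof from first principles, which uses no
holonomic approximation, no other $h$-principle, and no triangulation. A
sawtooth function provides an explicit approximate primitive of a form
$\d f\wedge\eta$ away from a family of disjoint discs, and the discs are then
pushed off to infinity.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give an elementary proof of the $h$-principle for
symplectic foliations on open manifolds, that is, on manifolds without boundary
and without compact components. The model for this $h$-principle is the
following classical result.

\begin{theoremx}[Gromov \cite{G1,G2}]
On an open manifold, every non-degenerate $2$-form can be deformed, through
non-degenerate $2$-forms, into a symplectic form in any prescribed cohomology
class.
\end{theoremx}

Bertelson showed that the leafwise analogue for a fixed foliation is false in
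general \cite{B1}, and true under a strong openness assumption on the foliation
\cite{B2}. Fernandes and Frejlich discovered that no such assumption is needed
once the foliation is allowed to move. Their main theorem concerns
\emph{regular} bivectors $\pi$, those for which $\pi^\sharp:T^*V\to TV$ has
constant rank.

\begin{theorem}[Fernandes--Frejlich \cite{FF}]
\label{thm:main}
A regular bivector $\pi_0$ on an open manifold $V$ can be joined to a Poisson
bivector $\pi_1$ by a path of regular bivectors of the same rank if and only if
$\D_0=\im\pi_0^\sharp$ is homotopic to an integrable distribution. In that
case, given $\xi\in H^2_{\mathrm{dR}}(V;\Rr)$, one can arrange that the
leafwise symplectic form of $\pi_1$ extends to a closed $2$-form in the class
$\xi$.
\end{theorem}

It is a quick consequence of the following statement, which contains Gromov's
theorem as the case of codimension zero.

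\begin{theorem}[Fernandes--Frejlich \cite{FF}]
\label{thm:fol}
Let $\F_0$ be a foliation of an open manifold $V$, let $\omega_0$ be a
non-degenerate $\F_0$-foliated $2$-form, and let
$\xi\in H^2_{\mathrm{dR}}(V;\Rr)$. Then $(\F_0,\omega_0)$ is the initial point
of a smooth path $(\F_t,\omega_t)$ of foliations with non-degenerate foliated
$2$-forms such that $\omega_1$ extends to a closed $2$-form in the class $\xi$.
\end{theorem}

In \cite{FF} one compresses $V$ towards a polyhedron of positive codimension,
near which $\omega_0$ has been approximated by a closed form. All the
difficulty lies in this approximation. It is supplied by the Holonomic
Approximation Theorem of Eliashberg and Mishachev \cite{EM}, whose proof
wiggles the polyhedron by an induction over its cells and, inside each cell,
over the coordinate directions. Massot and Theilli\`ere \cite{MT} deduce the
required first-order case from the $h$-principle for ample relations, and
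Laudenbach and Meigniez \cite{LM} reach Gromov's theorem through Haefliger
structures. Each of these routes rests on a substantial general construction,
so one may ask:

\begin{q}
Can Theorems \ref{thm:main} and \ref{thm:fol} be proved directly, with the
tools of a first course on manifolds?
\end{q}

We show that they can. The proof consists of three observations:
\begin{enumerate}
\item every $2$-form is a finite sum of terms $\d f\wedge\eta$, with
$\d f\neq0$ on $\supp\eta$;
\item each term has an explicit approximate primitive, which is smooth off a
locally finite family of \emph{disjoint} compact discs of codimension one;
\item an open manifold can be compressed into the complement of such a family.
\end{enumerate}
Steps (2) and (3) replace one term by an exact form. The other terms keep their
shape under pull-back, so one just repeats. No relative statement is needed,
errors do not have to be tracked from one step to the next, and the isotopies
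are subject to no estimate at all. The analysis is reduced to one application
of the Leibniz rule, formula \eqref{eq:leibniz} below.

The ingredients have well-known ancestors. Pulling the foliation back together
with the form, and reducing Theorem \ref{thm:main} to Theorem \ref{thm:fol},
are ideas of \cite{FF}. Correcting one direction at a time by a small and rapid
oscillation goes back to Nash \cite{N} and to Gromov's convex integration
\cite{G2}; it is applied to holonomic approximation in \cite{AG,MT}. Sawtooth
constructions go back to Thom (see \cite{LM}), and prescribing a derivative off
a small set is the theme of Alberti's theorem \cite{A}. Chopping singularities
into small disjoint pieces is familiar from wrinkling \cite{EMw}, and the
closest relative of step (2) known to us is the approximation by multi-valued
sections with zig-zags of del Pino and Toussaint \cite{PT}. Step (3) is a form
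of the classical device of pushing discs to infinity (cf.\
\cite[Sec.~4.3]{EM}). What we have not found elsewhere is the combination used
here: the sawtooth is left discontinuous, and its jumps are expelled from the
manifold before the next term is considered. No result of the works just cited
is used in the proofs.

Section \ref{sec:setting} fixes the terminology and establishes the three
observations. Theorem \ref{thm:fol} is proved in Section \ref{sec:hprinciple}
and Theorem \ref{thm:main} in Section \ref{sec:obstr}. The last section
illustrates the construction on a foliation by tori.

\section{The Setting}
\label{sec:setting}

Manifolds are smooth, Hausdorff and second countable. In this section $V$ is a
connected, non-compact Riemannian manifold of dimension $n\geq2$.

A {\bf box} is a subset $Q$ of a coordinate domain which, in the coordinates
$x_1,\dots,x_n$, is a product of $n$ compact intervals of positive length. A
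{\bf slit} is a non-empty slice $Q\cap\{x_1=c\}$ of a box. A {\bf system of
slits} is the union of a locally finite family of pairwise disjoint slits. It
is closed and nowhere dense, and its image under a diffeomorphism is again a
system of slits.

A {\bf compression} of $V$ into an open set $U$ is a smooth family of open
embeddings $g_t:V\to V$, $t\in[0,1]$, with $g_0=\id_V$ and $g_1(V)\subset U$.
An {\bf isotopy} is a smooth family of diffeomorphisms starting at the
identity.

Finally, a $2$-form is {\bf elementary} if it can be written as
$\d f\wedge\eta$, for a function $f$ and a $1$-form $\eta$ on $V$ such that
$\d f$ has no zero on $\supp\eta$. The pull-back of an elementary form by an
open embedding is elementary.

\begin{lemma}[Decomposition]
\label{lem:dec}
Every $2$-form $\sigma$ on $V$ is a finite sum of elementary forms.
\end{lemma}

\begin{proof}
Choose an embedding $(f_1,\dots,f_N):V\to\Rr^N$. For each $n$-element set
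$I\subset\{1,\dots,N\}$, let $U_I$ be the open set where the $\d f_i$,
$i\in I$, form a coframe, and write
$\sigma|_{U_I}=\sum_{i\in I}\d f_i\wedge\theta_{I,i}$. The $U_I$ form a finite
cover of $V$. If $(\rho_I)$ is a partition of unity with
$\supp\rho_I\subset U_I$, then
\[
\sigma=\sum_I\sum_{i\in I}\d f_i\wedge(\rho_I\theta_{I,i}).\qedhere
\]
\end{proof}

The next lemma takes the place of holonomic approximation.

\begin{lemma}[Sawtooth primitives]
\label{lem:saw}
Let $\sigma=\d f\wedge\eta$ be elementary and let $\varepsilon:V\to(0,\infty)$
be continuous. Then there are a system of slits $S$ and a smooth $1$-form
$\alpha$ on $V\setminus S$ such that $|\d\alpha-\sigma|<\varepsilon$ on
$V\setminus S$.
\end{lemma}

\begin{proof}
Since $\d f\neq0$ on the closed set $\supp\eta$, this set is covered by the
interiors of a locally finite family of boxes $Q_1,Q_2,\dots$, each having $f$
as its first coordinate. With a partition of unity, write $\eta=\sum_j\eta_j$
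with $\supp\eta_j\subset Q_j$. As $Q_j$ is compact, there is a \emph{rational}
number $\delta_j>0$ such that
\[
\delta_j\,|\d\eta_j|<2^{-j}\varepsilon\quad\text{on }V.
\]
Let $s_j(u)\in[0,\delta_j)$ be the remainder of $u-j\sqrt2$ modulo $\delta_j$.
This sawtooth function is smooth, with derivative $1$, outside
\[
Z_j:=j\sqrt2+\delta_j\Zz\subset\Rr.
\]
The sets $Z_j$ are pairwise disjoint because $\sqrt2$ is irrational. Put
\[
S:=\bigcup_j\big(Q_j\cap f^{-1}(Z_j)\big),\qquad
\alpha:=\sum_j(s_j\circ f)\,\eta_j .
\]
Each box contributes finitely many slits to $S$, and no two of all these slits
lie in the same level set of $f$. So $S$ is a system of slits. Near a point
outside $S$, for each $j$ either $\eta_j$ vanishes or $s_j\circ f$ is smooth
with differential $\d f$. Hence the locally finite sum $\alpha$ is smooth on
$V\setminus S$, where
\begin{equation}
\label{eq:leibniz}
\d\alpha=\d f\wedge\eta+\sum_j(s_j\circ f)\,\d\eta_j .
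\end{equation}
The last sum has norm at most $\sum_j\delta_j|\d\eta_j|<\varepsilon$.
\end{proof}

To get rid of the slits we need three standard facts, whose proofs we recall.

\begin{enumerate}
\item[(a)] \emph{A system of slits does not disconnect a connected
$n$-manifold.} A path between two points of the complement meets finitely many
slits. Each of these lies in the interior of a thin box which misses the other
slits and the two points. The boundary of the box is connected, since $n\geq2$,
so the path can be diverted along it.

\item[(b)] \emph{In a connected manifold, a slit can be moved into any
non-empty open set by a compactly supported isotopy.} The orbits of points
under such isotopies are open, so there is only one orbit. Thus the centre of
the slit, and with it some neighbourhood, can be moved into the open set. The
flow of a cut-off radial vector field first shrinks the slit into that
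neighbourhood.

\item[(c)] \emph{$V$ is a union of compact sets $K_0=\emptyset,K_1,K_2,\dots$
such that $K_k\subset\Int K_{k+1}$ and no component of $V\setminus K_k$ is
relatively compact.} It suffices to see that a compact set $K\neq\emptyset$
stays compact when we add to it the relatively compact components of
$V\setminus K$. The enlarged set is closed. If $L$ is a compact neighbourhood
of $K$, every component of $V\setminus K$ meets $L$, since $V$ is connected. So
all of them lie in $L$, except for finitely many which meet the compact set
$\partial L$. The claim follows.
\end{enumerate}

\begin{lemma}[Pushing slits to infinity]
\label{lem:push}
For every system of slits $S$ there is a compression of $V$ into
$V\setminus S$.
\end{lemma}

\begin{proof}
Take $K_k$ as in (c) and set $S_0:=S$. Suppose that $S_k$ is a system of slits
disjoint from $K_k$. Only finitely many of its slits meet $K_{k+1}$. Let $D$ be
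one of them, let $W$ be the component of $V\setminus K_k$ containing $D$, and
let $U$ be $W$ with all the other slits removed. Every slit either lies in $W$
or misses it, so $U$ is connected by (a). Also $U\not\subset K_{k+1}$, because
$U$ is dense in $W$ and $W$ is not relatively compact. By (b), an isotopy with
compact support in $U$ moves $D$ off $K_{k+1}$; it fixes $K_k$ and the other
slits. Treating the finitely many slits in turn, we get an isotopy $h^k_t$ of
$V$ which fixes $K_k$ pointwise and such that $S_{k+1}:=h^k_1(S_k)$ is disjoint
from $K_{k+1}$.

Now consider the diffeomorphisms
\[
g^k_t:=(h^0_t)^{-1}\circ\dots\circ(h^{k-1}_t)^{-1}\qquad(k\geq1).
\]
Since $g^{k+1}_t=g^k_t$ on $K_k$, we can define $g_t:V\to V$ by $g_t:=g^k_t$ on
$K_k$. This is a smooth family of injective local diffeomorphisms, and
$g_0=\id_V$. As $g^k_1(S_k)=S$ and $K_k\cap S_k=\emptyset$, the set $g_1(K_k)$
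misses $S$ for every $k$.
\end{proof}

\section{$h$-principle for symplectic foliations}
\label{sec:hprinciple}

A foliated $2$-form is a section of $\wedge^2T^*\F$. It extends to a $2$-form
on $V$, by means of a projection $TV\to T\F$, so we work with global forms. An
{\bf almost symplectic foliation} will be a pair $(\F,\omega)$, where $\omega$
is a $2$-form on $V$ which is non-degenerate on $T\F$. A {\bf homotopy} is a
smooth path of such pairs. Homotopies can be concatenated, after
reparametrizing them to be stationary near their ends.

\begin{proof}[Proof of Theorem \ref{thm:fol}]
We may treat each component separately, and in dimension less than $2$ all
$2$-forms vanish. So let $V$ be as in Section \ref{sec:setting}. By Lemma
\ref{lem:dec}, the form of any almost symplectic foliation $(\F,\omega)$ can be
written as
\begin{equation}
\label{eq:sum}
\omega=\beta+\sigma_1+\dots+\sigma_m,\qquad
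\d\beta=0,\quad[\beta]=\xi,\quad\sigma_i\text{ elementary}.
\end{equation}
We show that, if $m\geq1$, then $(\F,\omega)$ is homotopic to a pair admitting
such an expression with $m-1$ elementary terms. After $m$ steps the form is
closed and lies in $\xi$, as required.

Non-degeneracy being an open condition, there is a continuous $\varepsilon>0$
such that $\omega_x+\tau$ is non-degenerate on $T_x\F$ for all $x\in V$ and all
$\tau\in\wedge^2T_x^*V$ with $|\tau|<\varepsilon(x)$. Lemma \ref{lem:saw} gives
$S$ and $\alpha$ with $|\d\alpha-\sigma_m|<\varepsilon$ on $V\setminus S$, and
Lemma \ref{lem:push} gives a compression $g_t$ of $V$ into $V\setminus S$.
Follow the path
\[
t\mapsto(g_t^*\F,\;g_t^*\omega)
\]
and then the path
\[
t\mapsto\Big(g_1^*\F,\;g_1^*\big(\omega+t(\d\alpha-\sigma_m)\big)\Big),
\]
each for $t\in[0,1]$. The second is defined on all of $V$ because $g_1(V)$
misses $S$. Both consist of almost symplectic foliations, by the choice of
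$\varepsilon$ and because the $g_t$ are local diffeomorphisms. The final form is
\[
\big(g_1^*\beta+\d(g_1^*\alpha)\big)+g_1^*\sigma_1+\dots+g_1^*\sigma_{m-1}.
\]
The first summand is closed, and its class is $g_1^*\xi=\xi$ since $g_1$ is
homotopic to the identity. The others are elementary. This is an expression
\eqref{eq:sum} with $m-1$ elementary terms.
\end{proof}

\section{Obstructions to integrability}
\label{sec:obstr}

It remains to see that the only obstruction to making a regular bivector
Poisson is the one carried by its image. We use the usual dictionary (see, e.g.,
\cite{V}). A regular bivector $\pi$ with image $\D$ is the same thing as a
non-degenerate section of $\wedge^2\D$ or, after inversion, a non-degenerate
section $\omega$ of $\wedge^2\D^*$. It is Poisson exactly when $\D$ is
integrable and $\omega$ is closed on each leaf.

\begin{proof}[Proof of Theorem \ref{thm:main}]
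If the path $\pi_t$ exists, then $\im\pi_t^\sharp$ is a homotopy from $\D_0$ to
an integrable distribution.

Conversely, let $\D_t$ be a homotopy from $\D_0$ to $\D_1=T\F$, for some
foliation $\F$. By smooth approximation we may assume that the $\D_t$ form a
smooth vector bundle over $V\times[0,1]$. Parallel transport along $[0,1]$, for
any connection on this bundle, gives isomorphisms $A_t:\D_0\to\D_t$ with
$A_0=\id$. The bivectors $(\wedge^2A_t)\pi_0$ are regular with image $\D_t$,
and the last of them is the inverse of a non-degenerate $\F$-foliated $2$-form.
Apply Theorem \ref{thm:fol} to this form and invert the resulting path of
foliated forms. This continues our path of regular bivectors up to a bivector
$\pi_1$ whose image is integrable and whose leafwise form is the restriction of
a closed $2$-form in $\xi$. In particular, $\pi_1$ is Poisson.
\end{proof}

\begin{remark}
Whether a given $\D_0$ is homotopic to a foliation is a separate question,
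which Haefliger \cite{H} reduced to obstruction theory. The cohomological
criterion in \cite{FF} comes from combining his work with Theorem
\ref{thm:main}. The theorem itself does not depend on it.
\end{remark}

\section{An Example}
\label{sec:example}

The following example is not needed for the proofs, but it shows why $\eta$ was
cut into pieces in Lemma \ref{lem:saw}. Let $V=(\Rr/\Zz)^2\times\Rr$, with
coordinates $(x,y,z)$, let $\F$ be the foliation by the tori
$\{z=\text{const}\}$, and take $\omega=\d x\wedge\d y$ and $\xi=0$. Write
$s(u)$ for the fractional part of $u$.

The form $s(x)\,\d y$ is a primitive of $\omega$ off the cylinder $\{x=0\}$.
This is of no use: $V$ cannot be compressed into the complement of the
cylinder, since $\d x$ is exact there and is not exact on $V$.

Instead, take a partition of unity $\rho_j(y,z)$ on $\Rr/\Zz\times\Rr$,
supported in a locally finite family of rectangles $R_j$, and let each piece
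jump at a different value of $x$:
\[
\alpha:=\sum_j s(x-j\sqrt2)\,\rho_j(y,z)\,\d y .
\]
The cylinder has now been broken up into the disjoint slits
$\{j\sqrt2\}\times R_j$. Away from them,
\[
\d\alpha=\omega+\sum_j s(x-j\sqrt2)\,\frac{\partial\rho_j}{\partial z}\,
\d z\wedge\d y,
\]
which agrees with $\omega$ on $T\F$. If $g_t$ is a compression into the
complement of the slits, then $(g_t^*\F,g_t^*\omega)$ is a path of symplectic
foliations whose final leafwise form extends to the exact form
$\d(g_1^*\alpha)$. By Stokes' theorem, $g_1^*\F$ has no compact leaf. The
compression has opened up every one of the tori, as any solution with $\xi=0$
must.

\end{document}
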